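\documentclass[10pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the large-$n$ asymptotics for Weil--Petersson volumes of moduli spaces of bordered hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hide and Thomas showed that for fixed genus and $n\to\infty$, turning a cusp into a geodesic boundary of length $\ell$ multiplies the Weil--Petersson volume $V_{g,n}$ asymptotically by $I_0(j_0\ell/2\pi)$.

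We give a short proof of their theorem. The recursion for intersection numbers on which their argument rests is replaced by the positivity of the classes $\kappa_1$ and $\psi_i$. The error term improves from $n^{-1/4}$ to $n^{-1/2}$, and it is uniform in the number of boundary components, which may be as large as $n$.

{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Let $\mathcal{M}_{g,n}$ be the moduli space of hyperbolic surfaces of genus $g$ with $n$ labelled cusps, and let $V_{g,n}$ be its Weil--Petersson volume. Dividing the volume form by $V_{g,n}$ gives a model of a random surface. Mirzakhani's integration formula \cite{Mi07a} reduces many questions about this model to estimates for $V_{g,n}(\ell_1,\dots,\ell_k)$, the volume of the moduli space in which $k$ of the $n$ cusps have been replaced by geodesic boundaries of lengths $\ell_1,\dots,\ell_k$.

For fixed $g$ and large $n$, the basic estimate of this kind is the main theorem of Hide and Thomas \cite{HT25}. The purpose of this paper is to give a simpler proof of it, in the stronger form of Theorems \ref{thm:vol} and \ref{thm:int} below. We first recall one of its consequences.

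\subsection{Small eigenvalues}

\begin{thm}[{\cite[Theorem 1.1]{HT25}}]\label{thm:eig}
For each $\ep>0$ there is $c(\ep)>0$ with the following property. For fixed $g\geqslant0$, the probability that the Laplacian of a random $X\in\mathcal{M}_{g,n}$ has at least $c(\ep)n$ eigenvalues in $(0,\ep)$ tends to $1$ as $n\to\infty$.
\end{thm}

This follows quickly from the volume asymptotics, and we include the deduction for completeness. Hide and Thomas also apply the asymptotics to the frequency of simple geodesics. We do not revisit that application.

\subsection{Asymptotics of Weil--Petersson volumes}

Let $J_\nu$ and $I_\nu$ denote the Bessel and modified Bessel functions of the first kind, and let $j_0=2.4048\ldots$ be the least positive zero of $J_0$.

\begin{thm}\label{thm:vol}
For each $g\geqslant0$ there is a constant $K_g$ such that for all $n\geqslant1$ with $2g+n\geqslant3$, all $k\leqslant n$ and all $\ell_1,\dots,\ell_k\geqslant0$,
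\[
\left|\frac{V_{g,n}(\ell_1,\dots,\ell_k)}{V_{g,n}}-\prod_{i=1}^kI_0\left(\frac{j_0\ell_i}{2\pi}\right)\right|\leqslant\frac{K_g}{\sqrt n}\prod_{i=1}^k\frac{\sinh(\ell_i/2)}{\ell_i/2}.
\]
\end{thm}

Since $\sinh x\leqslant x\cosh x$, this contains \cite[Theorem 1.5]{HT25}, where the error is $O_g(n^{-1/4}\prod_i\cosh(\ell_i/2))$.

The volume is a polynomial in the lengths, and its suitably normalised coefficients are the intersection numbers $[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}$ defined in Section \ref{sec:background}. For an integer $r\geqslant0$ put
\begin{equation}\label{eq:C}
C_r\eqdf\left(\frac{j_0^2}{2\pi^2}\right)^{r}\frac{(2r+1)!!}{r!}=\left(\frac{j_0}{\pi}\right)^{2r}\frac{2r+1}{\sqrt\pi}\,\frac{\Gamma(r+\frac12)}{\Gamma(r+1)}.
\end{equation}
Theorem \ref{thm:vol} is obtained by summing the following estimate.

\begin{thm}\label{thm:int}
For each $g\geqslant0$ there is a constant $K_g$ such that for all $n\geqslant1$ with $2g+n\geqslant3$ and all integers $d_1,\dots,d_n\geqslant0$,
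\[
\left|\frac{[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}}{V_{g,n}}-\prod_{i=1}^nC_{d_i}\right|\leqslant\frac{K_g}{\sqrt n}.
\]
\end{thm}

The left-hand side vanishes when every $d_i$ is $0$. So this contains \cite[Theorem 1.6]{HT25}, which allows at most $\frac18\log n$ non-zero indices and has error $O_g(n^{-1/4}\sum_id_i)$.

\subsection{Related work}

\subsubsection*{Large $n$ regime}

The growth of $V_{g,n}$ in $n$ was found by Kaufmann, Manin and Zagier \cite{KMZ96} in genus zero and by Manin and Zograf \cite{MZ00} in every genus. These results concern surfaces without boundary, and they are inputs both in \cite{HT25} and here.

The proof in \cite{HT25} runs a double induction, on the number of non-zero indices and on their size, through a KdV-type recursion of Liu and Xu \cite{LX09}. Each step requires estimates for sums over all ways of dividing the genus and the marked points between two surfaces. The constants $C_r$ are then found by solving a recurrence coupled to a family of differential equations.

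More recently, Johnson \cite{Jo26} derived generating functions for the bordered volumes from the KdV flows and the genus expansion, and recovered the Bessel factors from their leading singularity. That approach explains the limit for given boundaries. Theorems \ref{thm:vol} and \ref{thm:int} ask in addition for an error that is uniform in the boundary data, and we obtain the limit and the error from the same inequality.

\subsubsection*{Large $g$ regime}

As $g\to\infty$ with $n$ fixed, the Bessel factor is replaced by $\sinh(\ell/2)/(\ell/2)$ \cite{MP19,AM22}. Wang et al.\ \cite{W26} treat $g\to\infty$ uniformly in $n$. For a bounded number of boundaries of bounded length they obtain a factor interpolating between these two.

\subsubsection*{Divisor classes and positivity}

Writing $\psi_i$ as a pulled-back class plus boundary divisors is a standard device. It gives Witten's genus-zero recursion \cite{Wi91} and the comparison of descendants with ancestors of Kontsevich and Manin \cite{KM98}. The half-tight cylinders of Budd and Zonneveld \cite{BZ23} play a similar role in hyperbolic geometry.

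Zograf \cite{Zo93} computed the genus-zero volumes from a boundary expression for the Weil--Petersson class, and Schumacher and Trapani \cite{ST01} used effective divisors to bound volumes in large genus. For a recent use of nefness to compare tautological intersection numbers, see \cite{LX26}. Our Lemma \ref{lem:product} is a known consequence of Siu's criterion \cite{Si93}, and is a case of the reverse Khovanskii--Teissier inequality (see \cite{JL23}). The step that appears to be new is Proposition \ref{prop:small}, together with its use to control all of the intersection numbers at once.

\subsection{Overview of the proofs of Theorems \ref{thm:vol} and \ref{thm:int}}

Let $\E(\alpha)$ be the integral of $\alpha e^{\kappa_1}$ over $\Mb_{g,n}$, divided by the integral of $e^{\kappa_1}$. For fixed $d$, Theorem \ref{thm:int} says that
\begin{equation}\label{eq:goal}
\E\left(\psi_1^{d_1}\cdots\psi_k^{d_k}\right)\longrightarrow\prod_{i=1}^k\frac{y_0^{d_i}}{d_i!},\qquad y_0=\frac{j_0^2}{4}.
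\end{equation}
Forgetting all but the first few marked points gives $\psi_i=\bar\psi_i+\Delta_i$. Here $\bar\psi_i$ is a pulled-back class, which is nef, and $\Delta_i$ is the divisor on which the point $i$ lies on a rational tail together with some forgotten points. There are three steps.
\begin{enumerate}
\item Replacing one factor $\psi_i$ by $\Delta_i$, for each $i\leqslant k$, gives a lower bound for the left-hand side of \eqref{eq:goal}. This bound is an explicit convolution of volumes, and it tends to the right-hand side.
\item The class $\kappa_1$ is a nef class plus a sum of pulled-back $\psi$-classes, and $\E(\kappa_1)$ is just the dimension of $\Mb_{g,n}$. This gives an upper bound for $\E(\psi_1)$ that matches the lower bound of the first step. Hence $\E(\bar\psi_i)$ is small.
\item By Siu's criterion, $\bar\psi_i$ remains small after multiplication by other nef classes. Hence the lower bound of the first step is sharp for every $d$.
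\end{enumerate}
All the boundaries are handled together and the genus is never split. As a result, only one estimate for sums of volumes is needed.

\subsection{Outline of the paper}

Section \ref{sec:background} states the results that we quote, and Section \ref{sec:prelim} contains the volume estimate. Theorems \ref{thm:vol} and \ref{thm:int} are proved in Section \ref{sec:main}. Section \ref{sec:eig} deduces Theorem \ref{thm:eig}.

\subsection{Notation}

The constants implied by $\ll$ and $O(\cdot)$ depend only on $g$. For $d\in\mathbb{Z}_{\geqslant0}^n$ we write $|d|=\sum_id_i$, $d!=\prod_id_i!$ and $\psi^d=\prod_i\psi_i^{d_i}$, and $e_i$ is the $i$th unit vector. The coefficient of $x^m$ in a power series $F$ is $[x^m]F$. Throughout, $N=3g+n-3$.

\section{Background}\label{sec:background}

\subsection{Intersection numbers and Weil--Petersson volumes}

The Deligne--Mumford compactification $\Mb_{g,n}$ has complex dimension $N$. It carries the cotangent line classes $\psi_1,\dots,\psi_n$ and the class $\kappa=\kappa_1$ of \cite{AC96}, and the Weil--Petersson form represents $2\pi^2\kappa$. For a cohomology class $\alpha$ set
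\[
\langle\alpha\rangle_{g,n}\eqdf\int_{\Mb_{g,n}}\alpha\,e^{\kappa},\qquad v_{g,n}\eqdf\langle1\rangle_{g,n}=\frac{V_{g,n}}{(2\pi^2)^N},\qquad\E(\alpha)\eqdf\frac{\langle\alpha\rangle_{g,n}}{v_{g,n}}.
\]
Note that $\E(\kappa)=N$. The intersection numbers in Theorem \ref{thm:int} are given by
\begin{equation}\label{eq:bracket}
a(d)\eqdf\frac{[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}}{V_{g,n}}=\mu(d)\,\E(\psi^d),\qquad\mu(d)\eqdf\prod_{i=1}^n\left(\frac{2}{\pi^2}\right)^{d_i}(2d_i+1)!!.
\end{equation}
They vanish when $|d|>N$.

\begin{thm}[{\cite[Theorem 1.1]{Mi07b}}]\label{thm:poly}
For $\ell_1,\dots,\ell_n\geqslant0$,
\[
\frac{V_{g,n}(\ell_1,\dots,\ell_n)}{V_{g,n}}=\sum_{d\in\mathbb{Z}_{\geqslant0}^n}a(d)\prod_{i=1}^n\frac{(\ell_i/2)^{2d_i}}{(2d_i+1)!}.
\]
\end{thm}

The next fact is read off from Mirzakhani's recursion. We use it only to dispose of very large $|d|$.

\begin{lem}[{\cite[Section 2.2]{AM22}}]\label{lem:monotone}
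If $d_i'\leqslant d_i$ for all $i$, then $0\leqslant a(d)\leqslant a(d')$.
\end{lem}

Let
\[
\xi(y)\eqdf\sqrt y\,J_1(2\sqrt y)=\sum_{j\geqslant0}\frac{(-1)^jy^{j+1}}{j!\,(j+1)!},\qquad y_0\eqdf\frac{j_0^2}{4},\qquad x_0\eqdf\xi(y_0).
\]
The series shows that $\xi'(y)=J_0(2\sqrt y)$ and $y\xi''+\xi=0$. In particular $\xi$ increases on $[0,y_0]$ and $\xi'(y_0)=0$.

\begin{thm}[{\cite{KMZ96}, \cite[Theorem 6.1 and Section 6.3]{MZ00}}]\label{thm:MZ}
The series
\[
Y(x)\eqdf\sum_{m\geqslant1}v_{0,m+2}\frac{x^m}{m!}
\]
converges on $[0,x_0)$, where it is the inverse of $\xi\colon[0,y_0)\to[0,x_0)$. For each $g\geqslant0$ there is $B_g>0$ such that
\[
b_n\eqdf\frac{v_{g,n}\,x_0^n}{n!}=B_g\,n^{\frac{5g-7}{2}}\left(1+O\left(n^{-1/2}\right)\right).
\]
\end{thm}

\begin{rem}
The relative error is stated in \cite{MZ00} as $O(1/n)$. We use only the weaker form above, which is what the expansion in powers of $(x_0-x)^{1/2}$ in \cite[Section 6.3]{MZ00} gives directly.
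\end{rem}

\subsection{Forgetful maps}

The facts in this subsection are standard; see \cite[Section 1]{AC96} and \cite[Chapter XVII]{ACG11}. Let $\delta_S$ be the divisor of curves having a rational tail whose set of marked points is $S$. If $f$ forgets the $n$th point, then on $\Mb_{g,n}$
\[
\kappa=f^*\kappa+\psi_n,\qquad\psi_i=f^*\psi_i+\delta_{\{i,n\}},\qquad f^*\delta_S=\delta_S+\delta_{S\cup\{n\}}.
\]
For $3\leqslant t\leqslant n$ let $f_t\colon\Mb_{g,n}\to\Mb_{g,t}$ keep only the first $t$ points. Iterating these rules gives
\begin{equation}\label{eq:kappa}
\kappa=f_3^*\kappa+\sum_{t=4}^nf_t^*\psi_t
\end{equation}
and, for $i\leqslant t$,
\begin{equation}\label{eq:psi}
\psi_i=\bar\psi_i+\Delta_i,\qquad\bar\psi_i\eqdf f_t^*\psi_i,\qquad\Delta_i\eqdf\sum_{\emptyset\neq S\subseteq\{t+1,\dots,n\}}\delta_{S\cup\{i\}}.
\end{equation}
The dependence of $\bar\psi_i$ and $\Delta_i$ on $t$ is left implicit.

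For distinct $i,j\leqslant t$, the divisors $\delta_{S\cup\{i\}}$ and $\delta_{S'\cup\{j\}}$ in \eqref{eq:psi} meet only if $S\cap S'=\emptyset$, and the boundary has normal crossings. Hence for $k\leqslant t$ the product $\Delta_1\cdots\Delta_k$ is an effective cycle. It is the sum, over pairwise disjoint non-empty sets $S_1,\dots,S_k\subseteq\{t+1,\dots,n\}$, of the strata
\begin{equation}\label{eq:strata}
\Mb_{g,\,n-|S_1|-\dots-|S_k|}\times\prod_{i=1}^k\Mb_{0,\,|S_i|+2}.
\end{equation}
On such a stratum, $\kappa$ restricts to the sum of the $\kappa$-classes of the factors. For $i\leqslant k$, the class $\psi_i$ restricts to the $\psi$-class of the point $i$ on the $i$th tail.

\subsection{Positivity}

On $\Mb_{g,n}$ the class $\kappa$ is ample and each $\psi_i$ is nef \cite[Chapter XIV]{ACG11}. Pullbacks of nef classes are nef, and nef classes have non-negative intersection numbers on every subvariety. Therefore
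\begin{equation}\label{eq:positive}
\E(\alpha)\geqslant0\quad\text{and}\quad\E(\alpha\,\Delta_1\cdots\Delta_k)\geqslant0
\end{equation}
whenever $\alpha$ is a product of nef divisor classes and $k\leqslant t$. We also need Siu's criterion.

\begin{thm}[{\cite{Si93}, \cite[Theorem 2.2.15]{La04}}]\label{thm:Siu}
Let $A$ and $B$ be nef $\mathbb{Q}$-divisors on an irreducible projective variety of dimension $p$. If $(A^p)>p\,(A^{p-1}\cdot B)$, then $A-B$ is big. In particular, a positive multiple of $A-B$ is linearly equivalent to an effective divisor.
\end{thm}

\section{Preliminary Volume Computations}\label{sec:prelim}

For $m\geqslant0$ and $D\geqslant1$ put
\[
p_m\eqdf x_0^m\,[x^m]Y,\qquad p_m^{(D)}\eqdf x_0^m\,[x^m]Y^D.
\]
These numbers are non-negative, $p_0=0$, and $p^{(D)}$ is the $D$-fold convolution of $p$. Theorem \ref{thm:MZ} with $g=0$ gives $p_m\ll m^{-3/2}$.

\begin{lem}\label{lem:sums}
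We have $\displaystyle\sum_mp_m=y_0$ and $\displaystyle\sum_m\frac{p_m}{m+1}=y_0-1$.
\end{lem}

\begin{proof}
The first identity follows from Theorem \ref{thm:MZ} by letting $x\uparrow x_0$. Since $(\xi-y\xi')'=\xi$ and $\xi'(y_0)=0$, we have $\int_0^{y_0}\xi(y)\dd y=x_0$. Thus
\[
\sum_m\frac{p_m}{m+1}=\frac1{x_0}\int_0^{x_0}Y(x)\dd x=\frac1{x_0}\left(x_0y_0-\int_0^{y_0}\xi(y)\dd y\right)=y_0-1.\qedhere
\]
\end{proof}

For $4\leqslant t\leqslant n$ define
\[
\rho_t(m)\eqdf m!\binom{n-t}{m}\frac{v_{g,n-m}}{x_0^m\,v_{g,n}}\quad\text{if }0\leqslant m\leqslant n-t,\qquad\rho_t(m)\eqdf0\quad\text{if }m>n-t.
\]
The next lemma says that this weight is close to $1$ on average.

\begin{lem}\label{lem:average}
For $4\leqslant t\leqslant n$ and $D\geqslant1$,
\[
\sum_mp_m^{(D)}\,|\rho_t(m)-1|\ll\frac{tD}{\sqrt n}\,y_0^D.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:rho}
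|\rho_t(m)-1|\ll n^{-1/2}+t\min(1,m/n).
\end{equation}
For $m\leqslant n-t$ we have
\[
\rho_t(m)=\frac{b_{n-m}}{b_n}\prod_{j=0}^{t-1}\left(1-\frac{m}{n-j}\right).
\]
By Theorem \ref{thm:MZ} this is $\ll(1-m/n)^{t+(5g-7)/2}\leqslant1$, because $t\geqslant4$. So $\rho_t$ is bounded, which proves \eqref{eq:rho} when $tm\geqslant n/2$. If $0<tm<n/2$, then $t$ and $m$ are both less than $n/2$. The product then lies in $[1-2tm/n,1]$, and $b_{n-m}/b_n=1+O(n^{-1/2}+m/n)$, so \eqref{eq:rho} holds again. Finally, $\rho_t(0)=1$.

The function $m\mapsto\min(1,m/n)$ is subadditive and $p_m\ll m^{-3/2}$, so
\[
\sum_mp_m^{(D)}\min(1,m/n)\leqslant D\,y_0^{D-1}\sum_mp_m\min(1,m/n)\ll\frac{D\,y_0^D}{\sqrt n}.
\]
Since $\sum_mp_m^{(D)}=y_0^D$, the lemma follows from \eqref{eq:rho}.
\end{proof}

\section{Asymptotics of Intersection Numbers}\label{sec:main}

\subsection{Computing the main term}

\begin{lem}\label{lem:tails}
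Let $4\leqslant t\leqslant n$ and $1\leqslant k\leqslant t$. If $d_1,\dots,d_k\geqslant1$ have sum $D$, then
\[
\E\left(\prod_{i=1}^k\Delta_i\,\psi_i^{d_i-1}\right)=\frac{1}{d_1!\cdots d_k!}\sum_mp_m^{(D)}\rho_t(m).
\]
\end{lem}

\begin{proof}
For $r\geqslant1$ let $H_r(x)\eqdf\sum_{m\geqslant1}\langle\psi_1^{r-1}\rangle_{0,m+2}\,x^m/m!$, so that $H_1=Y$. We sum over the strata \eqref{eq:strata}, grouping them by the total number $m$ of forgotten points on the tails. For any $g$ and any $t\geqslant3$ this gives
\begin{equation}\label{eq:tails}
\left\langle\prod_{i=1}^k\Delta_i\,\psi_i^{d_i-1}\right\rangle_{g,n}=\sum_{m=0}^{n-t}m!\binom{n-t}{m}v_{g,n-m}\,[x^m]\prod_{i=1}^kH_{d_i}.
\end{equation}
Take $g=0$, $t=3$ and $k=1$. As $\Mb_{0,3}$ is a point, $\Delta_1=\psi_1$, and \eqref{eq:tails} says that $H_{r+1}'=H_rY'$. Since $H_{r+1}(0)=0$, it follows that $H_r=Y^r/r!$. Now substitute this into \eqref{eq:tails} and divide by $v_{g,n}$.
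\end{proof}

\subsection{The pulled-back classes}

\begin{prop}\label{prop:small}
For $4\leqslant t\leqslant n$ and $i\leqslant t$ we have $\E(f_t^*\psi_i)\ll t/\sqrt n$.
\end{prop}

\begin{proof}
By symmetry, $w_t\eqdf\E(f_t^*\psi_i)$ is independent of $i\leqslant t$. By \eqref{eq:psi} and the case $D=1$ of Lemma \ref{lem:tails},
\begin{equation}\label{eq:wt}
w_t=\E(\psi_1)-\sum_mp_m\,\rho_t(m).
\end{equation}
The identity $\sum_{t=4}^n\binom{n-t}{m}=\binom{n-3}{m+1}=\frac{n-3}{m+1}\binom{n-4}{m}$ shows that $\sum_{t=4}^n\rho_t(m)=\frac{n-3}{m+1}\rho_4(m)$. Apply $\E$ to \eqref{eq:kappa} and discard the nef class $f_3^*\kappa$. We obtain
\[
3g+n-3=\E(\kappa)\geqslant\sum_{t=4}^nw_t=(n-3)\left(\E(\psi_1)-\sum_m\frac{p_m}{m+1}\,\rho_4(m)\right).
\]
By Lemmas \ref{lem:sums} and \ref{lem:average}, the last sum is $y_0-1+O(n^{-1/2})$. Therefore
\[
\E(\psi_1)\leqslant y_0+O(n^{-1/2}).
\]
By the same lemmas, the sum in \eqref{eq:wt} is $y_0+O(t/\sqrt n)$. Hence $0\leqslant w_t\ll t/\sqrt n$.
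\end{proof}

The next lemma allows us to use this bound in the presence of other $\psi$-classes.

\begin{lem}\label{lem:product}
Let $D\geqslant1$. If $\beta$ is a nef $\mathbb{Q}$-divisor class on $\Mb_{g,n}$ and $\alpha$ is a product of $D-1$ such classes, then
\[
\E(\alpha\beta)\leqslant D\,\E(\alpha)\,\E(\beta).
\]
\end{lem}

\begin{proof}
We may assume $D\leqslant N$, since otherwise the left-hand side is zero. We work on the coarse moduli space, which does not change $\E$. Let $W$ be the intersection of $N-D$ general members of a very ample multiple of $\kappa$. By Bertini's theorem, $W$ is an irreducible projective variety of dimension $D$.

Choose any rational number
\[
c>D\,\frac{(\kappa^{N-1}\cdot\beta)}{(\kappa^N)}=\frac{D\,\E(\beta)}{N}.
\]
By Theorem \ref{thm:Siu}, the class $c\kappa-\beta$ is big on $W$. Its intersection with $\alpha$ on $W$ is therefore non-negative, which means that $\E((c\kappa-\beta)\alpha)\geqslant0$. Thus
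\[
\E(\alpha\beta)\leqslant c\,\E(\alpha\kappa)=c\,(N-D+1)\,\E(\alpha)\leqslant cN\,\E(\alpha).
\]
Now let $c$ decrease to $D\,\E(\beta)/N$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:vol} and \ref{thm:int}}

\begin{prop}\label{prop:step}
If $d\in\mathbb{Z}_{\geqslant0}^n$ and $D=|d|$ satisfies $1\leqslant D\leqslant n-3$, then
\[
\left|\E(\psi^d)-\frac{y_0^D}{d!}\right|\ll\frac{D^2}{\sqrt n}\left(\frac{y_0^D}{d!}+\sum_{i:\,d_i\geqslant1}\E(\psi^{d-e_i})\right).
\]
\end{prop}

\begin{proof}
By symmetry we may assume that the non-zero entries of $d$ are $d_1,\dots,d_k$. Take $t=D+3$, so that $\max(k,4)\leqslant t\leqslant n$. For $j\leqslant k$, \eqref{eq:psi} gives the telescoping identity
\begin{equation}\label{eq:telescope}
\psi_1\cdots\psi_j-\Delta_1\cdots\Delta_j=\sum_{i=1}^j\Delta_1\cdots\Delta_{i-1}\,\bar\psi_i\,\psi_{i+1}\cdots\psi_j.
\end{equation}
Together with \eqref{eq:positive}, this shows that for any product $\alpha$ of nef classes,
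\begin{equation}\label{eq:compare}
\E(\alpha\,\Delta_1\cdots\Delta_j)\leqslant\E(\alpha\,\psi_1\cdots\psi_j).
\end{equation}
Multiply the case $j=k$ of \eqref{eq:telescope} by $\prod_{i\leqslant k}\psi_i^{d_i-1}$ and apply $\E$. The $i$th term on the right is non-negative, and we bound it above by \eqref{eq:compare} with $j=i-1$. This yields
\[
0\leqslant\E(\psi^d)-\E\left(\prod_{i=1}^k\Delta_i\,\psi_i^{d_i-1}\right)\leqslant\sum_{i=1}^k\E\left(\bar\psi_i\,\psi^{d-e_i}\right).
\]
By Lemmas \ref{lem:tails} and \ref{lem:average}, the subtracted term equals $\frac{y_0^D}{d!}\left(1+O(D^2/\sqrt n)\right)$. By Lemma \ref{lem:product} and Proposition \ref{prop:small},
\[
\E\left(\bar\psi_i\,\psi^{d-e_i}\right)\leqslant D\,\E(\bar\psi_i)\,\E(\psi^{d-e_i})\ll\frac{D^2}{\sqrt n}\,\E(\psi^{d-e_i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $C(d)\eqdf\prod_iC_{d_i}=\mu(d)\,y_0^{|d|}/d!$. By \eqref{eq:C},
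\[
\frac{C_r}{C_{r-1}}=\frac{j_0^2}{2\pi^2}\cdot\frac{2r+1}{r}\leqslant\theta\eqdf\frac{3j_0^2}{2\pi^2}<0.88\qquad(r\geqslant1),
\]
so $C(d)\leqslant\theta^{|d|}$. Both $a(d)$ and $C(d)$ lie in $[0,1]$, so we may assume $n\geqslant5$. Let
\[
\eta_D\eqdf\max_{|d|=D}|a(d)-C(d)|,
\]
and note that $\eta_0=0$.

Multiply the estimate of Proposition \ref{prop:step} by $\mu(d)$. For $d_i\geqslant1$ we have $\mu(d)/\mu(d-e_i)=\frac{2}{\pi^2}(2d_i+1)\leqslant d_i$ and $a(d-e_i)\leqslant\theta^{D-1}+\eta_{D-1}$. So there is $K\geqslant1$, depending only on $g$, such that
\begin{equation}\label{eq:eta}
\eta_D\leqslant\frac{KD^3}{\sqrt n}\left(\theta^{D-1}+\eta_{D-1}\right)\qquad(1\leqslant D\leqslant n-3).
\end{equation}
Let $D_0\geqslant0$ be the largest integer with $2KD_0^3\leqslant\sqrt n$. Then $D_0\leqslant n-3$. Put $K'\eqdf K\sup_{D\geqslant1}D^3\theta^{D-1}$. For $1\leqslant D\leqslant D_0$, \eqref{eq:eta} gives $\eta_D\leqslant K'/\sqrt n+\frac12\eta_{D-1}$, and hence
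\[
\eta_D\leqslant\frac{2K'}{\sqrt n}\qquad(0\leqslant D\leqslant D_0).
\]

If $|d|>D_0$, choose $d'$ with $|d'|=D_0$ and $d_i'\leqslant d_i$ for all $i$. By Lemma \ref{lem:monotone}, $a(d)\leqslant a(d')$, so both $a(d)$ and $C(d)$ lie in $[0,\theta^{D_0}+\eta_{D_0}]$. Since $D_0+1\gg n^{1/6}$, we have $\theta^{D_0}\ll n^{-1/2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Apply Theorem \ref{thm:poly} with $\ell_{k+1}=\dots=\ell_n=0$, and replace each $a(d)$ by $C(d)$ at a cost of at most $K_g/\sqrt n$. The main term and the error both factor over $i$. Since $(2r+1)!=2^rr!\,(2r+1)!!$, the factors are
\[
\sum_{r\geqslant0}C_r\frac{(\ell/2)^{2r}}{(2r+1)!}=\sum_{r\geqslant0}\frac1{(r!)^2}\left(\frac{j_0\ell}{4\pi}\right)^{2r}=I_0\left(\frac{j_0\ell}{2\pi}\right),\qquad\sum_{r\geqslant0}\frac{(\ell/2)^{2r}}{(2r+1)!}=\frac{\sinh(\ell/2)}{\ell/2}.\qedhere
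\]
\end{proof}

\section{Proof of Theorem \ref{thm:eig}}\label{sec:eig}

We follow the second moment argument of \cite[Section 5]{HT25}.

\begin{proof}[Proof of Theorem \ref{thm:eig}]
We may assume that $\ep<\frac14$ and that $n$ is large. Let $Z(X)$ count the simple closed geodesics on $X$ of length at most $\ep$ that bound a pair of pants with two cusps. By the collar lemma \cite[Chapter 4]{Bu92} these geodesics are pairwise disjoint, and hence so are the pairs of pants.

For $r=1,2$ there are $n!/(2^r(n-2r)!)$ ways to choose an ordered list of $r$ disjoint pairs of cusps. Since $V_{0,3}\equiv1$, Mirzakhani's integration formula \cite[Theorem 7.1]{Mi07a} gives
\[
\mathbb{E}\left[Z(Z-1)\cdots(Z-r+1)\right]=\frac{n!}{2^r(n-2r)!}\int_{[0,\ep]^r}\frac{V_{g,n-r}(\ell_1,\dots,\ell_r)}{V_{g,n}}\prod_{i=1}^r\ell_i\dd\ell_i.
\]
By Theorems \ref{thm:vol} and \ref{thm:MZ}, this equals $(\gamma n)^r(1+o(1))$, where
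\[
\gamma\eqdf\frac{x_0}{4\pi^2}\int_0^\ep\ell\,I_0\left(\frac{j_0\ell}{2\pi}\right)\dd\ell>0.
\]
Chebyshev's inequality shows that $Z/n\to\gamma$ in probability.

For each of the $Z$ pairs of pants $P$, let $\phi_P$ equal $\min(1,\operatorname{dist}(\cdot,\partial P))$ on $P$ and $0$ elsewhere. The area of $P$ is $2\pi$. In Fermi coordinates one sees that the part of $P$ within distance $1$ of $\partial P$ has area at most $\ep\sinh1$. Thus $\phi_P\in H^1(X)$ and
\[
\frac{\int_X|\nabla\phi_P|^2}{\int_X\phi_P^2}\leqslant\frac{\ep\sinh1}{2\pi-\ep\sinh1}<\ep.
\]
The functions $\phi_P$ have disjoint supports, and the essential spectrum of $X$ is $[\frac14,\infty)$. By the min-max principle, $X$ has at least $Z-1$ eigenvalues in $(0,\ep)$. We may therefore take $c(\ep)=\gamma/2$.
\end{proof}

\end{document}
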